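\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
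\newcommand{\cR}{\mathcal R}
\newcommand{\rr}{\mathsf r}
\newcommand{\nn}{\mathsf n}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Bases with parentheses at the critical order]{Bases with parentheses at the critical order: a Muckenhoupt condition and a criterion for Laplacians with a drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a necessary condition for the convergence, with arbitrarily long parentheses, of the root vector expansions of a perturbed self-adjoint operator. If the imaginary part of the symbol of the perturbation has the same average along almost all classical trajectories, then it must generate uniformly $A_2$ weights along them. For $-\Delta+X\cdot\nabla+q$ in a rectangle or on a closed surface of negative curvature, with $X$ real and $q$ bounded and complex, this yields a criterion. If $X$ is a gradient, the root vectors form a Riesz basis with parentheses; otherwise the norms of the partial sum projections tend to infinity. The divergence holds in every dimension $d\geq2$. In contrast, for a periodic geodesic flow we obtain a Riesz basis with parentheses for every smooth real $X$ and, if $d\geq 3$, every $q\in L^{d/2}$.
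\end{abstract}

\maketitle

\section{Introduction}

Consider a self-adjoint operator $A$ with compact resolvent in a separable Hilbert space $\cH$, an orthonormal basis of its eigenvectors, $A\psi_j=\mu_j\psi_j$, and a non-symmetric perturbation
\begin{equation}
T=A+V.
\end{equation}
The root vectors of $T$ are complete under mild assumptions. Our subject is the convergence of the expansions in these vectors, where consecutive terms may be collected in parentheses.

Two kinds of sufficient conditions are available. The first compares $V$ with the half-gaps $r_n$ around the eigenvalues $\mu_n$. It goes back to Kato and was developed, under the name of local subordination, in \cite{AM,Sh,MS19}. In the version of Mityagin and Siegl \cite{MS24}, the main hypothesis reads
\begin{equation}\label{loc.sub}
|\langle V\psi_j,\psi_k\rangle|\leq\omega_j\omega_k,
\qquad
\sum_{j\neq n}\frac{\omega_j^2}{|\mu_n-\mu_j|}+\frac{\omega_n^2}{r_n}=o(1),\quad n\to\infty.
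\end{equation}
Its extension to multiple eigenvalues in \cite{MS26} covers potentials in $L^r$, $d/2<r<\infty$, for the harmonic oscillator, the Landau Hamiltonian and the Laplacian on the sphere. Large potentials in $L^{d/2}$ are left open there. The second kind is the theorem of Katsnelson, Markus and Matsaev. It needs no gaps, but for an elliptic operator in dimension $d$ it requires the order of $V$ to be lower than that of $A$ by at least $d$; see \cite{Ma,Ag,Sh}.

Neither approach decides the question for the convection-diffusion operator
\begin{equation}\label{L.intro}
L=-\Delta+X\cdot\nabla+q
\end{equation}
in dimension $d\geq2$. The order of the drift is too high for the Markus--Matsaev theorem. It is also critical for \eqref{loc.sub}: even on the sphere, where the gaps have the largest possible order, $\omega_n^2/r_n$ does not tend to zero. (Small drifts on the sphere are covered by \cite{MoSh}.) The known negative results concern specially built block matrices \cite{AM,MS24}, or the growth of the resolvent and of individual eigenprojections \cite{Da,KS,MSV}. Such growth is compatible with convergence in parentheses, as the block matrices show. We do not know of an earlier necessary condition for this convergence that applies to a given operator \eqref{L.intro}.

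Our main result, Theorem~\ref{thm:main}, is such a condition. Suppose that $A$ has a classical limit with a flow $\phi_t$, that $V$ is bounded with a symbol $v$, and that the time average of $\Im v$ equals a constant $\beta$ almost everywhere. Then the lower limit of the norms of the partial sum projections of $T$ is at least the norm of the projection onto negative frequencies in $L^2(\R,w_z)$, for almost every point $z$ of the phase space, where
\begin{equation}\label{w.def}
w_z(t):=\exp\Big(2\int_0^t\big(\Im v(\phi_sz)-\beta\big)\,\dd s\Big).
\end{equation}
The Hilbert transform, which is a tool for the sufficient conditions in \cite{AM}, thus also provides an obstruction: the weights $w_z$ must satisfy the Muckenhoupt $A_2$ condition uniformly.

For \eqref{L.intro} with a real $X$ and a bounded complex $q$, we obtain complete answers in three two-dimensional geometries.
\begin{itemize}
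\item In a rectangle, and on a closed surface of negative curvature, the root vectors form a Riesz basis with parentheses if $X$ is a gradient. For every other $X$, however small, no choice of parentheses makes all expansions converge (Theorems~\ref{thm:div} and \ref{thm:crit}).
\item If the geodesic flow is periodic, the root vectors form a Riesz basis with parentheses for every $X$, however large (Theorem~\ref{thm:per}).
\end{itemize}
The divergence and the periodic result hold for all $d\geq2$. The latter admits any $q\in L^{d/2}$ if $d\geq3$, which settles the endpoint question of \cite{MS26} for the sphere.

The main difficulty is that the parentheses are unknown, and no resolvent bound is available on the contours separating them. We therefore work with traces. The partial sum projections converge to an idempotent in a semifinite von Neumann algebra, and enough of its traces can be computed to bound its norm from below. Two ideas are borrowed. The conjugation that averages $\Im v$, and the resulting concentration of eigenvalues near the line $\Im\la=\beta$, are due to Sj\"ostrand \cite{Sj}; see \cite{An} for Laplacians with a closed drift. Our densities of invariant projections are modelled on the Brown measure \cite{Br} and the Haagerup--Schultz subspaces \cite{HS}, whose angles were related to spectrality in \cite{DK}. We prove the versions of these facts that we need. In the periodic case, the clustering of eigenvalues is familiar from \cite{We,Hi}.

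Section~\ref{sec:prelim} recalls known results and Section~\ref{sec:res} states ours. The main theorem is proved in Section~\ref{sec:proof} and applied to Laplacians in Section~\ref{sec:drift}. Periodic flows are treated in Section~\ref{sec:per}, and Section~\ref{sec:ex} contains examples.

\section{Preliminaries}
\label{sec:prelim}

For an operator with compact resolvent and a finite set $\Sigma$ of its eigenvalues, $P_\Sigma$ denotes the Riesz projection. If each left half-plane contains finitely many eigenvalues, we define the partial sum projections
\[
S_r:=P_{\{\la\,:\,\Re\la\leq r\}},\qquad r\in\R .
\]
The root vectors form a \emph{basis with parentheses} if $S_{r_k}\to I$ strongly for some $r_k\uparrow\infty$. They form a \emph{Riesz basis with parentheses} if, in addition, one similarity makes all the projections $S_{r_1}$ and $S_{r_{k+1}}-S_{r_k}$ orthogonal.

For the three parts of the next theorem see, respectively, \cite[Cor.~XI.9.31]{DS} with the proof of \cite[Prop.~3.2]{MS24}; \cite[Thm.~2.3]{MS24}; and \cite[\S6]{Ma} or \cite[\S6]{Sh}.

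\begin{theorem}\label{thm:known}
Let $A$ be self-adjoint with resolvent in a Schatten class.
\begin{enumerate}[\upshape i)]
\item If $V$ is bounded, or if $A\geq0$ and $V$ is a form with relative bound zero, then the root vectors of $A+V$ are complete.
\item A complete system of disjoint projections $Q_k$ with $\sum_k|\langle Q_kf,f\rangle|<\infty$ for all $f\in\cH$ is similar to a complete system of orthogonal projections.
\item If $A\geq0$ has $\BigO(r)$ eigenvalues in $[0,r]$ as $r\to\infty$ and $V$ is bounded, then the root vectors of $A+V$ form a Riesz basis with parentheses.
\end{enumerate}
\end{theorem}

Let $\mathbb P$ be the Fourier multiplier in $L^2(\R)$ with symbol $1_{(-\infty,0)}$. Off the diagonal its kernel is $(2\pi\ii(t-s))^{-1}$. For a continuous weight $w>0$, put
\begin{equation}\label{[w]}
[w]:=\sup\frac{|\int_\R g_2\,\mathbb Pg_1\,\dd t|}{\|g_1\|_{L^2(w)}\|g_2\|_{L^2(1/w)}},
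\end{equation}
where $g_1,g_2\in L^2(\R)$ are non-zero and compactly supported. This is the norm of $\mathbb P$ in $L^2(\R,w)$. By \cite{HMW}, a bound on $[w]$ is equivalent to a bound on the $A_2$ constant $\sup_I|I|^{-2}\int_Iw\int_Iw^{-1}$, where $I$ runs over intervals.

Next, let $M$ be a closed connected Riemannian manifold of dimension $d\geq2$ and let $\La:=(I-\Delta)^{1/2}$. Denote by $\phi_t$ the geodesic flow on the unit sphere bundle $SM$ and by $m$ the normalized Liouville measure. Let $\Op_0$ be a linear map sending $F\in C^\infty(SM)$ to a classical pseudodifferential operator of order zero with principal symbol $F$, with $\Op_0(1)=I$.

\begin{theorem}\label{thm:Lap}
\begin{enumerate}[\upshape i)]
\item {\upshape\cite{Ho}} Modulo compact operators, $\Op_0$ is a $*$-homomorphism, isometric for the supremum norm, and $e^{\ii t\La}\Op_0(F)e^{-\ii t\La}=\Op_0(F\circ\phi_t)$. The commutator $[\La,\Op_0(F)]$ is bounded, and $\La$ has $\BigO(R^{d-1})$ eigenvalues in $[R,R+1]$.
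\item {\upshape\cite{DG}, \cite[Sec.~29.1]{Ho}} If the periodic points of $\phi_t$ have measure zero, then there is $c_M>0$ such that, for $F\in C^\infty(SM)$ and $g\in C_c(\R)$,
\[
\lim_{R\to\infty}\frac{\Tr\big(\Op_0(F)g(\La-R)\big)}{c_MR^{d-1}}=\int F\,\dd m\int_\R g\,\dd x.
\]
\item {\upshape\cite{We,CdV}} If $\phi_{2\pi}$ is the identity, then there is $\alpha\in[0,1)$ such that the eigenvalues $\mu$ of $\La$ satisfy $\dist(\mu,\Z+\alpha)=\BigO(1/\mu)$.
\item {\upshape\cite{So,DKS}} If $d\geq3$ and $p=2d/(d-2)$, then
\[
\|1_{[R,R+1]}(\La)\|_{L^2\to L^p}=\BigO(R^{1/2}),\qquad
\sup_{|\Im\zeta|\geq1}\|(\zeta^2+\Delta)^{-1}\|_{L^{p'}\to L^p}<\infty.
\]
\item {\upshape\cite{GK,CS}} If the sectional curvature is negative, then a smooth one-form with zero integral over every closed geodesic is exact.
\end{enumerate}
\end{theorem}

Finally, let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$; see \cite{Di}. We write $\|x\|_1=\tau(|x|)$ and $\|x\|_2=\tau(x^*x)^{1/2}$. For $Y\in\cM$, let $\rr(Y)$ and $\nn(Y)$ be the orthogonal projections onto the closure of the range and onto the kernel of $Y$.

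\begin{lemma}\label{lem:rank}
If $x,x',Y\in\cM$, $\|x\|_1+\|x'\|_1<\infty$ and $Yx=x'Y$, then
\[
\tau\big((1-\nn(Y))x\big)=\tau\big(\rr(Y)x'\big).
\]
\end{lemma}
\begin{proof}
The polar decomposition $Y=u|Y|$ gives $|Y|x=u^*x'u|Y|$. Let $e_\delta=1_{(\delta,\infty)}(|Y|)$. Multiplying from the left by the bounded element $|Y|^{-1}e_\delta$ and taking traces, we get $\tau(e_\delta x)=\tau(e_\delta u^*x'u)$. Now let $\delta\downarrow0$ and use $u^*u=1-\nn(Y)$ and $uu^*=\rr(Y)$.
\end{proof}

\section{Results}
\label{sec:res}

\subsection{The classical limit of $A$ and the symbol of $V$}

The operator $A$ need not be semibounded, and its eigenvalues $\mu_j$ are repeated according to multiplicity.

\begin{assumption}\label{asm}
Let $Z$ be a compact metric space with a continuous flow $\phi_t$ and an invariant Borel probability measure $m$. Let $\cC$ be a dense, unital, flow-invariant $*$-subalgebra of $C(Z)$. We assume that there are a linear map $\Op:\cC\to\cB(\cH)$ with $\Op(1)=1_{(0,\infty)}(A)$ and a function $\nu(R)>0$ with the following properties.
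\begin{enumerate}[\upshape({A}1)]
\item For some $p\in\N$, we have $\sum_j(1+|\mu_j-R|)^{-p}=\BigO(\nu(R))$ as $R\to+\infty$.
\item For $F,G\in\cC$, the function $t\mapsto e^{\ii tA}\Op(F)e^{-\ii tA}$ is norm continuous, and the following operators are compact:
\begin{gather*}
\Op(F)\Op(G)-\Op(FG),\qquad \Op(F)^*-\Op(\overline F),\\
e^{\ii tA}\Op(F)e^{-\ii tA}-\Op(F\circ\phi_t).
\end{gather*}
\item For $F\in\cC$ and $g\in C_c(\R)$,
\[
\lim_{R\to+\infty}\frac{\Tr\big(\Op(F)g(A-R)\big)}{\nu(R)}=\int_ZF\,\dd m\int_\R g\,\dd x.
\]
\end{enumerate}
\end{assumption}

We say that $V\in\cB(\cH)$ has the \emph{symbol} $v\in L^\infty(Z,m)$ if there are $F_k\in\cC$ with $F_k\to v$ in $L^2(Z,m)$ such that, for all $g\in C_c(\R)$,
\begin{equation}\label{symbol}
\lim_{k\to\infty}\limsup_{R\to+\infty}\frac{\|g(A-R)(V-\Op(F_k))g(A-R)\|_{\rm HS}^2}{\nu(R)}=0.
\end{equation}
A compact perturbation $C$ does not change the symbol, since $\|g(A-R)C\|\to0$.

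\subsection{Main result (Muckenhoupt condition)}

We assume that, for some constant $\beta\in\R$,
\begin{equation}\label{beta}
\lim_{t\to\infty}\frac1t\int_0^t\Im v(\phi_sz)\,\dd s=\beta\qquad\text{for a.e. }z\in Z.
\end{equation}
This is automatic for an ergodic flow. The spectrum of $T=A+V$ lies in a horizontal strip, so the condition \eqref{cut} below covers both the ordering by $|\Re\la|$ and the ordering by $|\la|$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm} hold and let $V\in\cB(\cH)$ have a symbol $v$ satisfying \eqref{beta}. Let $R_n\to\infty$, $\eps_n\to0$, and let the sets $\Sigma_n\subset\sigma(T)$ satisfy
\begin{equation}\label{cut}
\{\la\in\sigma(T):|\Re\la|\leq R_n-\eps_n\}\subset\Sigma_n\subset\{\la:|\Re\la|\leq R_n+\eps_n\}.
\end{equation}
Then, with the weights \eqref{w.def},
\begin{equation}\label{main}
\liminf_{n\to\infty}\|P_{\Sigma_n}\|\geq\esssup_{z\in Z}\,[w_z].
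\end{equation}
In particular, if the left-hand side is finite, then there is $C>0$ such that, for a.e.~$z\in Z$,
\begin{equation}\label{log}
|\log w_z(t)|\leq2\log(1+|t|)+C,\qquad t\in\R.
\end{equation}
\end{theorem}

\subsection{Laplacians with a drift}

Let $d\geq2$ and let
\begin{equation}\label{L.def}
L=-\Delta+X\cdot\nabla+B,\qquad\Dom(L)=\Dom(\Delta),
\end{equation}
in $L^2(M)$. Here $X$ is a complex vector field and $B$ is any bounded operator, for instance a complex potential. We consider three settings:
\begin{enumerate}[\upshape(a)]
\item $M=\prod_{j=1}^d(0,a_j)$ with Dirichlet boundary conditions, and $X\in L^\infty$;
\item $M$ is a flat torus, $X\in L^\infty$ and $\int_M\Re X=0$;
\item $M$ is closed, connected and negatively curved, and $X$ is smooth.
\end{enumerate}
By a gradient we mean the gradient of a real Lipschitz function on $M$.

\begin{theorem}\label{thm:div}
In each of the settings {\upshape(a)--(c)}, if $\Re X$ is not a gradient, then
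\begin{equation}\label{div}
\lim_{r\to\infty}\|S_r\|=\infty.
\end{equation}
The same holds on any closed connected manifold with ergodic geodesic flow, if $X$ is continuous and $\Re X$ has non-zero circulation along some closed geodesic.
\end{theorem}

By the Banach--Steinhaus theorem, \eqref{div} implies that, for every choice of parentheses, the expansion of a generic $f\in L^2(M)$ diverges.

\begin{theorem}\label{thm:crit}
Let $d=2$ and let $X$ be real. In each of the settings {\upshape(a)--(c)}, the following are equivalent:
\begin{enumerate}[\upshape i)]
\item the root vectors of $L$ form a Riesz basis with parentheses;
\item the root vectors of $L$ form a basis with parentheses;
\item $X$ is a gradient.
\end{enumerate}
\end{theorem}

For a periodic flow, no restriction on a real drift is needed.

\begin{theorem}\label{thm:per}
Let $M$ be a closed connected manifold with periodic geodesic flow and let $X$ be smooth and real. Let $q\in L^{d/2}(M)$ be complex if $d\geq3$, and let $q=0$ if $d=2$. Then the root vectors of the form sum $L+q$ form a Riesz basis with parentheses.
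\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Replacing $V$ by $V-\ii\beta$ does not affect \eqref{cut}, so we assume $\beta=0$. Passing to a subsequence, we may assume that $\|P_{\Sigma_n}\|$ converges to the left-hand side of \eqref{main}, and that this limit $C_0$ is finite. Put $A_n=A-R_n$, $T_n=T-R_n$ and $\nu_n=\nu(R_n)$.

Our test functions form the algebra
\[
\cE:=\operatorname{span}\{\zeta\mapsto e^{-a\zeta^2+b\zeta}\,:\,a>0,\ b\in\C\}.
\]
Every element of $\cE$ is a product of two elements of $\cE$. We write $f(\zeta)=\int_\R\hat f(t)e^{\ii t\zeta}\,\dd t$; the map $f\mapsto\hat f$ is a bijection of $\cE$. For a bounded perturbation $T$ of a self-adjoint operator, we use the standard multiplicative calculus
\begin{equation}\label{calc}
f(T)=\int_\R\hat f(t)e^{\ii tT}\,\dd t=\frac1{2\pi\ii}\int_\Gamma f(\zeta)(\zeta-T)^{-1}\,\dd\zeta,
\end{equation}
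where $\Gamma$ bounds a sufficiently wide horizontal strip. For $f_\eps(\zeta):=e^{-\eps^2\zeta^2}$, we have $f_\eps(T)\to I$ strongly as $\eps\to0$.

\subsection{The limit algebra}

Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\mathfrak B$ be the $C^*$-algebra of bounded sequences $Y=(Y_n)$ in $\cB(\cH)$. Let $\mathfrak J$ be the ideal of sequences whose trace norms are $\BigO(\nu_n)$, with the semi-inner product $\lim_{\mathcal U}\nu_n^{-1}\Tr(Y_n'^*Y_n)$.

The quotient of $\mathfrak J$ by the null vectors is a Hilbert algebra. Only the density of products needs a comment: for $Y\in\mathfrak J$ we have $1_{(\delta,\infty)}(|Y|)\in\mathfrak J$, and $Y1_{(\delta,\infty)}(|Y|)\to Y$ as $\delta\downarrow0$. By \cite[Part~I, Chaps.~5, 6]{Di}, the left von Neumann algebra $\cN$ of this Hilbert algebra is the commutant of the right multiplications, and it carries a natural faithful normal semifinite trace $\tau$. Left multiplication is therefore a $*$-homomorphism $\pi:\mathfrak B\to\cN$ with $\|\pi(Y)\|\leq\lim_{\mathcal U}\|Y_n\|$. For $Y,Y'\in\mathfrak J$ we have $\|\pi(Y)\|_2<\infty$ and
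\begin{equation}\label{tau}
\tau\big(\pi(Y)\pi(Y')\big)=\lim_{\mathcal U}\nu_n^{-1}\Tr(Y_nY_n').
\end{equation}

The map $g\mapsto\pi(g(A_n))$ is a representation of $C_0(\R)$. Let $e\in\cN$ be its support projection. There is a self-adjoint operator $D$ in the range of $e$ with $\pi(g(A_n))=g(D)e$. We work in $\cM:=e\cN e$, write $1$ for its unit $e$, and put $u_t:=e^{\ii tD}=e\pi(e^{\ii tA_n})$.

\begin{lemma}\label{lem:emb}
The elements $\pi(\Op(F))$, $F\in\cC$, commute with $e$. The map $F\mapsto e\pi(\Op(F))$ extends to a normal unital embedding of $L^\infty(Z,m)$ into $\cM$. Identifying functions with their images, we have $e\pi(V)e=v$ and
\begin{equation}\label{cov}
u_tFu_{-t}=F\circ\phi_t,\qquad\tau(Fg(D))=\int_ZF\,\dd m\int_\R g\,\dd x
\end{equation}
for all $F\in L^\infty(Z,m)$ and all bounded integrable Borel functions $g$.
\end{lemma}
\begin{proof}
By \eqref{calc} and the norm continuity in (A2), $\|[f_\eps(A_n),\Op(F)]\|\to0$ as $\eps\to0$, uniformly in $n$. Since $\pi(f_\eps(A_n))\to e$ strongly, the first claim follows.

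For compact $C$ and $g\in C_0(\R)$ we have $\|g(A_n)C\|\to0$, so $e\pi(C)=0$. Hence (A2) shows that our map is a unital $*$-homomorphism on $\cC$ and satisfies the first identity in \eqref{cov}. The second identity holds for $F\in\cC$ and $g\in C_c(\R)$ by (A3) and \eqref{tau}. The case $F=1$ shows that $\|g(D)\|_1=\|g\|_{L^1}$ for bounded Borel $g$, so the identity extends to all $g$ in the statement.

Take $h\in C_0(\R)$ with $h>0$ and $\int h^2=1$. Then $x\mapsto\tau(h(D)xh(D))$ is a faithful normal state on $\cM$, and on $\cC$ it is the integral against $m$. Its GNS representation identifies the von Neumann algebra generated by the image of $\cC$ with $L^\infty(Z,m)$ acting in $L^2(Z,m)$. This gives the embedding, and \eqref{cov} extends by normality.

Finally, \eqref{cov} gives $\|(v-F_k)g(D)\|_2=\|v-F_k\|_{L^2}\|g\|_{L^2}\to0$. Together with \eqref{symbol}, this yields $g(D)(e\pi(V)e-v)g(D)=0$ for all $g\in C_c(\R)$. Thus $e\pi(V)e=v$.
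\end{proof}

Put $T_\infty:=D+v$. For $|\Im\zeta|>\|V\|$, the Neumann series shows that $\pi$ maps $((\zeta-T_n)^{-1})$ to $(\zeta-T_\infty)^{-1}\in\cM$. By \eqref{calc},
\begin{equation}\label{f.lim}
\pi(f(T_n))=f(T_\infty),\qquad f\in\cE.
\end{equation}
Fix such a point $\zeta_0$. By (A1) and the resolvent identity, the $p$-th power of the Schatten $p$-norm of $(\zeta_0-T_n)^{-1}$ is $\BigO(\nu_n)$. Since $(\zeta_0-T_n)^pf(T_n)$ is uniformly bounded, $(f(T_n))\in\mathfrak J$. Moreover, Weyl's inequality for the eigenvalues $\la_j$ of $T$, counted with algebraic multiplicity, gives
\begin{equation}\label{count}
\sum_j(1+|\la_j-R_n|)^{-p}=\BigO(\nu_n).
\end{equation}

The idempotent $\pi(P_{\Sigma_n})$ commutes with all $f(T_\infty)$. Hence it commutes with $e$, the strong limit of $f_\eps(T_\infty)$. Thus
\[
Q:=e\pi(P_{\Sigma_n})\in\cM
\]
is an idempotent with $\|Q\|\leq C_0$. It commutes with all $f(T_\infty)$ and, since $e^{\ii t\zeta}f_\eps(\zeta)\in\cE$, with all $e^{\ii tT_\infty}$.

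\subsection{Trace formulas and averaging}

For $b\in L^\infty(Z,m)$, the Dyson series and \eqref{cov} give
\begin{equation}\label{group}
e^{\ii t(D+b)}=c_t^bu_t,\qquad c_t^b:=\exp\Big(\ii\int_0^tb\circ\phi_s\,\dd s\Big).
\end{equation}
Note that $c_t^b(z)\,c_{-t}^b(\phi_tz)=1$ and $|c_t^v(z)|^{-2}=w_z(t)$.

\begin{lemma}\label{lem:tr}
Let $t\mapsto k_t\in L^2(Z,m)$ be continuous, with $\|k_t\|_{L^\infty}\leq Ce^{-|t|}$. Then
\begin{equation}\label{Planch}
\Big\|\int_\R k_tu_t\,\dd t\Big\|_2^2=2\pi\int_\R\int_Z|k_t|^2\,\dd m\,\dd t.
\end{equation}
Consequently, for $b,F\in L^\infty(Z,m)$ and $f\in\cE$,
\begin{align}
\tau(Ff(D+b))&=\int_ZF\,\dd m\int_\R f\,\dd x,\label{tr.f}\\
\|f(T_\infty)F\|_2^2&=2\pi\int_Z|F(z)|^2\,\|\hat f(-\,\cdot)\|_{L^2(w_z)}^2\,\dd m(z),\label{HS.r}\\
\|Ff(T_\infty)\|_2^2&=2\pi\int_Z|F(z)|^2\,\|\hat f\|_{L^2(1/w_z)}^2\,\dd m(z).\label{HS.l}
\end{align}
\end{lemma}
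\begin{proof}
For a finite sum $k_t=\sum_i\kappa_i(t)F_i$, \eqref{Planch} follows from \eqref{cov} and Plancherel's theorem. In general, replace $k_t$ by its conditional expectations with respect to a refining, generating sequence of finite partitions of $Z$. The corresponding operators converge strongly and form a Cauchy sequence for $\|\cdot\|_2$. This norm is lower semicontinuous under strong convergence of bounded sequences, so they converge in $\|\cdot\|_2$ as well. This proves \eqref{Planch}.

The operators in \eqref{HS.r} and \eqref{HS.l} have the kernels $\hat f(t)c_t^v\,F\circ\phi_t$ and $\hat f(t)c_t^vF$. Both formulas follow, the first after the substitution $z\mapsto\phi_{-t}z$. By polarization, the trace of a product of two operators with kernels $k$ and $k'$ equals $2\pi\iint k_t(z)k'_{-t}(\phi_tz)\,\dd m\,\dd t$. Write $f=f_1f_2$ and apply this to $Ff_1(D+b)$ and $f_2(D+b)$. The factors $c^b$ cancel, and we obtain \eqref{tr.f}.
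\end{proof}

Let $H:=D+\Re v$, which is self-adjoint. By \eqref{tr.f} with $f(x)=e^{-x^2+\ii tx}$ and the uniqueness of Fourier transforms, $\Omega\mapsto\tau(1_\Omega(H))$ is the Lebesgue measure on $\R$.

\begin{lemma}\label{lem:av}
There are real functions $G_\rho\in L^\infty(Z,m)$, $\rho>0$, such that, for every $f\in\cE$,
\[
e^{G_\rho}f(T_\infty)e^{-G_\rho}\to f(H),\qquad\rho\to\infty,
\]
both in $\|\cdot\|_2$ and in $\|\cdot\|_1$.
\end{lemma}
\begin{proof}
Let $b=\Im v$ and put
\[
b_\rho:=\frac1\rho\int_0^\rho b\circ\phi_s\,\dd s,\qquad
G_\rho:=\int_0^\rho\Big(1-\frac s\rho\Big)b\circ\phi_s\,\dd s.
\]
Then $G_\rho\circ\phi_t-G_\rho=\int_0^t(b_\rho-b)\circ\phi_s\,\dd s$. By \eqref{group},
\[
e^{G_\rho}f(T_\infty)e^{-G_\rho}=f(H+\ii b_\rho).
\]
By \eqref{beta}, $b_\rho\to0$ boundedly and almost everywhere. The convergence in $\|\cdot\|_2$ follows from \eqref{Planch} by dominated convergence. The convergence in $\|\cdot\|_1$ follows by writing $f=f_1f_2$.
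\end{proof}

\subsection{Densities of invariant projections}

We call an orthogonal projection $P\in\cM$ \emph{invariant} if $f(T_\infty)P=Pf(T_\infty)P$ for all $f\in\cE$.

\begin{lemma}\label{lem:dens}
For each invariant $P$ there is a unique $\theta_P\in L^\infty(\R)$ such that
\[
\tau(Pf(T_\infty))=\int_\R f\,\theta_P\,\dd x,\qquad f\in\cE.
\]
These densities have the following properties.
\begin{enumerate}[\upshape i)]
\item If $P\leq P'$, then $0\leq\theta_P\leq\theta_{P'}\leq1$.
\item If $\theta_P=0$, then $P=0$.
\item If $Y\in\cM$ commutes with all $f(T_\infty)$, then $\theta_{\rr(Y)}+\theta_{\nn(Y)}=1$. If also $Y^2=Y$, then $\tau(Yf(T_\infty))=\int_\R f\,\theta_{\rr(Y)}\,\dd x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $P_\rho:=\rr(e^{G_\rho}P)$. We apply Lemma~\ref{lem:rank} with $Y=e^{G_\rho}P$, $x=f(T_\infty)P$ and $x'=e^{G_\rho}f(T_\infty)e^{-G_\rho}$. Together with Lemma~\ref{lem:av}, it gives
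\[
\tau(Pf(T_\infty))=\tau(P_\rho x')=\tau(P_\rho f(H))+o(1),\qquad\rho\to\infty.
\]
The positive measure $\Omega\mapsto\tau(P_\rho1_\Omega(H)P_\rho)$ is dominated by the Lebesgue measure, and it increases with $P$. Since $\cE$ is dense in $L^1(\R)$, its density converges weakly-$*$ in $L^\infty(\R)$ as $\rho\to\infty$. This proves existence, uniqueness and i).

For ii), note that $\hat f_\eps(t)=\eps^{-1}\hat f_1(t/\eps)$, with $f_1(\zeta)=e^{-\zeta^2}$, and that $|c_t^v-1|\leq C|t|e^{C|t|}$. Hence \eqref{Planch} yields
\[
\delta_\eps:=\|f_\eps(T_\infty)-f_\eps(D)\|_2=\BigO(\eps^{1/2}).
\]
Let $x=Pf_\eps(T_\infty)P$. By invariance, $\tau(x^2)=\int f_\eps^2\,\theta_P\,\dd x=0$. Taking the real part, we get $\|\Re x\|_2=\|\Im x\|_2\leq\delta_\eps$. Thus $\|Pf_\eps(D)P\|_2\leq2\delta_\eps\to0$. As $Pf_\eps(D)P\to P$ strongly, $P=0$.

In iii), the projections $\rr(Y)$ and $\nn(Y)$ are invariant. The first claim follows from Lemma~\ref{lem:rank} with $x=x'=f(T_\infty)$ and from \eqref{tr.f}. If $Y^2=Y$ and $P=\rr(Y)$, then $YP=P$ and $PY=Y$. Therefore $\tau(Px)=\tau(YPx)=\tau(PxY)=\tau(PYx)=\tau(Yx)$.
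\end{proof}

\subsection{Traces of the idempotent $Q$}

The next lemma is the only place where the position of the eigenvalues in $\Sigma_n$ enters.

\begin{lemma}\label{lem:Q}
For $f\in\cE$, we have $\tau(Qf(T_\infty))=\int_{-\infty}^0f\,\dd x$.
\end{lemma}
\begin{proof}
Let $\sigma_n:=\nu_n^{-1}\sum_j\delta_{\la_j-R_n}$, and let $\sigma_n'$ be the part of this sum with $\la_j\in\Sigma_n$. These measures live in a fixed horizontal strip. By \eqref{count}, they have vague limits $\sigma$ and $\sigma'$ along $\mathcal U$, and the integrals of $f$ and $|f|^2$ converge for $f\in\cE$.

Let $G\in\cC$ be real and $W=\exp\Op(G)$. The root vectors of $WTW^{-1}$ are complete by Theorem~\ref{thm:known}\,i). Orthonormalizing its Jordan chains, we obtain an orthonormal basis in which $Wf(T_n)W^{-1}$ is triangular with diagonal entries $f(\la_j-R_n)$. Hence
\[
\int f\,\dd\sigma_n=\nu_n^{-1}\Tr f(T_n),\qquad
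\int|f|^2\,\dd\sigma_n\leq\nu_n^{-1}\|Wf(T_n)W^{-1}\|_{\rm HS}^2.
\]
In the limit, \eqref{tau}, \eqref{f.lim} and \eqref{tr.f} give
\begin{equation}\label{sigma}
\int f\,\dd\sigma=\int_\R f\,\dd x,\qquad
\int|f|^2\,\dd\sigma\leq\|e^Gf(T_\infty)e^{-G}\|_2^2.
\end{equation}
By \eqref{Planch} and bounded a.e.~approximation, the inequality holds for all real $G\in L^\infty(Z,m)$. Taking $G=G_\rho$ and letting $\rho\to\infty$, we obtain
\[
\int|f|^2\,\dd\sigma\leq\|f(H)\|_2^2=\int_\R|f|^2\,\dd x.
\]
For $f(\zeta)=e^{-\zeta^2+\ii t\zeta}$, the right-hand side does not depend on $t\in\R$. Letting $t\to\pm\infty$ shows that $\sigma$ is supported on $\R$. By the identity in \eqref{sigma}, $\sigma$ is then the Lebesgue measure.

We have $\sigma'\leq\sigma$, and \eqref{cut} shows that $\sigma'=\sigma$ on $\{\Re\zeta<0\}$ and $\sigma'=0$ on $\{\Re\zeta>0\}$. Finally, $\tau(Qf(T_\infty))=\int f\,\dd\sigma'$ by \eqref{tau}.
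\end{proof}

We now show that the cut takes place at the same energy in every part of the phase space.

\begin{lemma}\label{lem:QF}
For $F\in L^\infty(Z,m)$ and $f\in\cE$,
\begin{equation}\label{QF}
\tau(QFf(T_\infty))=\int_ZF\,\dd m\int_{-\infty}^0f\,\dd x.
\end{equation}
\end{lemma}
\begin{proof}
Factoring $f$ and using \eqref{HS.l}, we see that the left-hand side is bounded by $C_f\|F\|_{L^2}$. It does not change when $F$ is replaced by $F\circ\phi_t=e^{\ii tT_\infty}Fe^{-\ii tT_\infty}$, because $e^{\ii tT_\infty}$ commutes with $Q$ and $f(T_\infty)$. By the mean ergodic theorem, it suffices to consider $F=1_E$ with a flow-invariant set $E$. By \eqref{group}, such an $F$ commutes with all $f(T_\infty)$.

Lemmas~\ref{lem:dens}\,iii) and \ref{lem:Q} give
\[
\theta_{\rr(Q)}=1_{(-\infty,0)},\qquad\theta_{\rr(1-Q)}=1_{(0,\infty)}.
\]
The element $Y=(1-Q)1_EQ$ satisfies $\rr(Y)\leq\rr(1-Q)\leq\nn(Y)$. Hence
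\[
\theta_{\rr(Y)}\leq1_{(0,\infty)}\qquad\text{and}\qquad
\theta_{\rr(Y)}=1-\theta_{\nn(Y)}\leq1_{(-\infty,0)}.
\]
So $\theta_{\rr(Y)}=0$, and $Y=0$ by Lemma~\ref{lem:dens}\,ii). In the same way $Q1_E(1-Q)=0$. Thus $Q$ commutes with $1_E$.

It follows that $Q1_E$ and $(1-Q)1_E$ are idempotents. By Lemma~\ref{lem:dens}\,i), the densities of their range projections vanish on $(0,\infty)$ and on $(-\infty,0)$, respectively. By Lemma~\ref{lem:dens}\,iii) and \eqref{tr.f}, these densities add up to $m(E)$. The first one is therefore $m(E)1_{(-\infty,0)}$, which is \eqref{QF}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_1,g_2\in\cE$, and define $h_1,h_2\in\cE$ by $\hat h_1(-t)=g_1(t)$ and $\hat h_2=g_2$. Then
\[
\int_{-\infty}^0h_1h_2\,\dd x=2\pi\int_\R g_2\,\mathbb Pg_1\,\dd t.
\]
For any Borel set $E\subset Z$, Lemma~\ref{lem:QF} and the cyclicity of $\tau$ give
\begin{align*}
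2\pi m(E)\Big|\int_\R g_2\,\mathbb Pg_1\,\dd t\Big|
&=\big|\tau\big(Qh_1(T_\infty)1_Eh_2(T_\infty)\big)\big|\\
&\leq\frac{C_0}2\Big(\|h_1(T_\infty)1_E\|_2^2+\|1_Eh_2(T_\infty)\|_2^2\Big).
\end{align*}
We insert \eqref{HS.r} and \eqref{HS.l}. Since $E$ is arbitrary, for a.e.~$z$,
\begin{equation}\label{fin}
\Big|\int_\R g_2\,\mathbb Pg_1\,\dd t\Big|\leq\frac{C_0}2\Big(\|g_1\|_{L^2(w_z)}^2+\|g_2\|_{L^2(1/w_z)}^2\Big).
\end{equation}
Both sides are continuous in $g_1,g_2\in L^2(\R,e^{2\|v\|_{L^\infty}|t|}\dd t)$, and a countable subset of $\cE$ is dense in this space. So, outside one null set of points $z$, \eqref{fin} holds for all compactly supported $g_1,g_2\in L^2(\R)$. Normalizing them, we obtain $[w_z]\leq C_0$, which is \eqref{main}.

To prove \eqref{log}, let $|t|\geq2$ and test \eqref{[w]} with $1_{[0,1]}$ and $1_{[t,t+1]}$, in both orders. The numerator is at least $(2\pi(1+|t|))^{-1}$. Moreover, $w_z(0)=1$ and $\log w_z$ is Lipschitz uniformly in $z$. Hence $w_z(t)^{\pm1/2}\leq C(1+|t|)$. For $|t|\leq2$ the bound is trivial.
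\end{proof}

\section{Proofs for Laplacians with a drift}
\label{sec:drift}

\subsection{Reduction to a bounded perturbation}

Let $\La=(I-\Delta)^{1/2}$ and $Y=X\cdot\nabla+B-I$. Then $L=\La^2+Y$, and $Y\La^{-1}$ is bounded. In $\cH=L^2(M)\oplus L^2(M)$ we put
\begin{equation}\label{lin}
A=\begin{pmatrix}0&\La\\\La&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\Y\La^{-1}&0\end{pmatrix},\qquad T=A+V.
\end{equation}

\begin{lemma}\label{lem:lin}
Let $R_n\to\infty$ and $\Sigma_n=\{\zeta\in\sigma(T):\Re(\zeta^2)\leq R_n^2\}$. Then \eqref{cut} holds and $\|P_{\Sigma_n}\|\leq C\|S_{R_n^2}\|$.
\end{lemma}
\begin{proof}
Since $\sigma(T)$ lies in a strip, \eqref{cut} holds with $\eps_n=\BigO(1/R_n)$. If $Lu=\zeta^2u$ and $u\neq0$, then $(\La u,\zeta u)$ is an eigenvector of $T$ with eigenvalue $\zeta$. In particular, the projections $S_r$ are well defined. If $J_\zeta:=(\zeta^2-L)^{-1}$ exists, then
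\[
(\zeta-T)^{-1}=\begin{pmatrix}\zeta\La J_\zeta\La^{-1}&\La J_\zeta\\LJ_\zeta\La^{-1}&\zeta J_\zeta\end{pmatrix}.
\]
Integrate over a contour around $\Sigma_n$ that is symmetric under $\zeta\mapsto-\zeta$. The off-diagonal entries are even in $\zeta$ and contribute nothing. Thus $P_{\Sigma_n}=\diag(\La S\La^{-1},S)$ with $S=S_{R_n^2}$.

For large $c>0$, the operator $(L+c)\La^{-2}$ is bounded and boundedly invertible. Since $S$ commutes with $L$, we get $\|\La^2S\La^{-2}\|\leq C\|S\|$. Interpolation gives $\|\La S\La^{-1}\|\leq C\|S\|$.
\end{proof}

In the setting (a), we unfold the box to the torus $\T=\prod_j\R/2a_j\Z$. Let $\mathfrak S$ be the group of sign changes of the coordinates. We identify $L^2(M)$ with the functions on $\T$ that are odd in each variable; the Dirichlet Laplacian becomes the restriction of the Laplacian on $\T$. We extend each component $X_j$ to be odd in $x_j$ and even in the other variables. The extended field is $\mathfrak S$-invariant and has mean zero.

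\begin{lemma}\label{lem:ver}
In all settings of Theorem~\ref{thm:div}, the operator $A$ in \eqref{lin} satisfies Assumption~\ref{asm} with the geodesic flow and the Liouville measure. Here $Z=S\T/\mathfrak S$ for the box and $Z=SM$ otherwise. The operator $V$ has the symbol $v(x,\xi)=\frac\ii2X(x)\cdot\xi$, and \eqref{beta} holds with $\beta=0$.
\end{lemma}
\begin{proof}
The isometry $Jf=2^{-1/2}(f,f)$ maps $L^2(M)$ onto the positive spectral subspace of $A$, and $AJ=J\La$. We put $\Op(F)=J\Op_0(F)J^*$. For $g\in C_c(\R)$ and large $R$, we have $g(A-R)=Jg(\La-R)J^*$.

\emph{Closed manifolds.} The periodic points have measure zero on a flat torus. The same is true for an ergodic flow, since almost every orbit is then dense. Negative curvature implies ergodicity by Anosov's theorem. So Theorem~\ref{thm:Lap}\,i), ii) give (A1)--(A3) with $\cC=C^\infty(SM)$, $p=d+1$ and $\nu(R)=c_MR^{d-1}$.

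\emph{The box.} Let $\cC$ consist of the $\mathfrak S$-invariant smooth functions on $S\T$ that are trigonometric polynomials in $x$. We use the quantization
\[
\Op_0(F)e^{\ii k\cdot x}=F(x,k/|k|)e^{\ii k\cdot x},\qquad k\neq0,
\]
and let $\Op_0(F)$ act on constants as $\int F\,\dd m$. It commutes with the reflections $U_\sigma$, $\sigma\in\mathfrak S$. Hence it restricts to the odd functions, and (A1), (A2) are inherited from $\T$.

The projection onto the odd functions is $2^{-d}\sum_\sigma\det(\sigma)U_\sigma$. In the trace $\Tr(U_\sigma\Op_0(F)g(\La-R))$ over $L^2(\T)$, only frequencies $k$ with $|k|-R=\BigO(1)$ and $\sigma k-k=\BigO(1)$ contribute. If $\sigma$ is not the identity, there are $\BigO(R^{d-2})$ of them. So (A3) holds with $\nu(R)=2^{-d}c_\T R^{d-1}$.

\emph{The symbol.} Modulo a compact operator, $J^*VJ=\frac12X\cdot\nabla\La^{-1}$. We take $F_k=\frac\ii2X^{(k)}\cdot\xi$ with smooth approximations $X^{(k)}$ of $X$. For \eqref{symbol}, it suffices to estimate
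\[
\|(X-X^{(k)})\cdot\nabla\La^{-1}g(\La-R)\|_{\rm HS}^2.
\]
For continuous $X$, we use the bound $C\nu(R)\|X-X^{(k)}\|_{L^\infty}^2$. In the settings (a) and (b), let $X^{(k)}$ be the spherical partial sums of the Fourier series of $X$. The normalized trigonometric eigenfunctions $\psi$ of $\La$ satisfy $\|\nabla\La^{-1}\psi\|_{L^\infty}\leq C$, so we have the bound $C\nu(R)\|X-X^{(k)}\|_{L^2}^2$.

\emph{The average.} For an ergodic flow, $\beta=\int\Im v\,\dd m=0$, because $v$ is odd in $\xi$. On a torus, the translation flow is ergodic for almost every direction $\xi$, and $\Re X$ has mean zero.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:div} and \ref{thm:crit}}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Suppose that \eqref{div} fails. By Lemmas~\ref{lem:lin}, \ref{lem:ver} and Theorem~\ref{thm:main}, almost every unit speed geodesic $\gamma$ (on $\T$ in the setting (a)) satisfies
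\begin{equation}\label{circ}
\Big|\int_0^t\Re X(\gamma(s))\cdot\dot\gamma(s)\,\dd s\Big|\leq2\log(1+|t|)+C,\qquad t\in\R.
\end{equation}

If $X$ is continuous, \eqref{circ} extends to every geodesic. Traversing a closed geodesic many times, we see that the circulation of $\Re X$ along it vanishes. This proves the last claim of the theorem. With Theorem~\ref{thm:Lap}\,v), it also settles the setting (c).

In the settings (a) and (b), let $\gamma(s)=x+s\xi$ and denote by $y_k\in\C^d$ the Fourier coefficients of $\Re X$. Taking the $k$-th Fourier coefficient in $x$ of the integral in \eqref{circ}, we get
\[
|y_k\cdot\xi|\,\Big|\int_0^te^{\ii sk\cdot\xi}\,\dd s\Big|\leq2\log(1+|t|)+C
\]
for almost every unit vector $\xi$. By continuity, this holds for every $\xi$. For $\xi\perp k$, the integral equals $t$, so $y_k\cdot\xi=0$. Thus $y_k$ is parallel to $k$ for $k\neq0$, and $y_0=0$. Hence $\Re X=\nabla\varphi$ with a real $\varphi\in H^1$, and $\varphi$ is Lipschitz because $X$ is bounded.
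\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Clearly i) implies ii). By the Banach--Steinhaus theorem and Theorem~\ref{thm:div}, ii) implies iii).

Let $X=\nabla\varphi$ and $L_0=-\Delta+\nabla\varphi\cdot\nabla$. In the equivalent inner product of $L^2(M,e^{-\varphi}\dd x)$, the operator $L_0$ has the quadratic form $\int|\nabla u|^2e^{-\varphi}\,\dd x$. Large negative numbers lie in its resolvent set, so it is self-adjoint and non-negative there. By the min-max principle and Weyl's law for $d=2$, it has $\BigO(r)$ eigenvalues in $[0,r]$. Theorem~\ref{thm:known}\,iii), applied to $L_0+B$, gives i).
\end{proof}

\section{Periodic geodesic flow: proof of Theorem~\ref{thm:per}}
\label{sec:per}

After rescaling the metric, $\phi_{2\pi}$ is the identity. Take $\alpha$ from Theorem~\ref{thm:Lap}\,iii) and put $\kappa_j=j+\alpha$, $j\in\N$. Assign each eigenvalue of $\La$ to a nearest $\kappa_j$, let $P_j^0$ be the corresponding spectral projections, and put $N=\sum_j\kappa_jP_j^0$. Then $\La-N$ is compact and $B_0:=-\Delta-N^2$ is bounded. The operator
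\[
Y_0:=N^{-1/2}(X\cdot\nabla+B+B_0)N^{-1/2}
\]
is bounded and equals $\Op_0(\ii X\cdot\xi)$ modulo a compact operator.

Put $W=|q|^{1/2}$, $\cG f=(N^{1/2}f,Wf)$ and $U=\diag(Y_0,\operatorname{sgn}q)$. Then $L+q=N^2+\cG^*U\cG$ in the sense of forms. Split $W$ into a bounded function and a function that is small in $L^d$. The Sobolev inequality then shows that the perturbation has relative form bound zero. The same splitting, H\"older's inequality and Theorem~\ref{thm:Lap}\,iv) give
\begin{equation}\label{om}
\omega_j^2:=\|WP_j^0\|^2=o(j),\qquad j\to\infty.
\end{equation}
With $R_0(\zeta)=(\zeta^2-N^2)^{-1}$ and $K(\zeta)=\cG R_0(\zeta)\cG^*$, we have
\begin{equation}\label{res}
(\zeta^2-L-q)^{-1}=R_0+R_0\cG^*(I-UK)^{-1}U\cG R_0
\end{equation}
whenever $I-UK(\zeta)$ is invertible. Let $h=1+\|Y_0\|$ and
\[
\Pi:=\{s\in\C:|\Re s|<\tfrac14,\ |\Im s|<h\},\qquad
\cR:=\{\Re\zeta\geq0\}\setminus\bigcup_j(\kappa_j+\Pi).
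\]

\begin{lemma}\label{lem:inv}
For all sufficiently large $\zeta\in\cR$, the inverses $(I-UK(\zeta))^{-1}$ exist and are uniformly bounded.
\end{lemma}
\begin{proof}
\emph{Step 1: the terms containing $W$.} All limits are taken as $\zeta\to\infty$ in $\cR$. By \eqref{om},
\[
\eta(\zeta):=\sum_j\frac{\omega_j^2/\kappa_j}{|\zeta-\kappa_j|^2}\to0.
\]
Since $|\zeta+\kappa_j|\geq\max\{|\zeta|,\kappa_j\}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{WR}
\|WR_0(\zeta)N^{1/2}\|^2\leq\eta(\zeta),\qquad\|WR_0(\zeta)\|^2\leq\eta(\zeta)/|\zeta|.
\end{equation}
Taking adjoints at $\overline\zeta$ gives the same bounds with $W$ on the right.

Put $\zeta'=\zeta$ if $|\Im\zeta|\geq h$, and $\zeta'=\Re\zeta+\ii h$ otherwise. Let $R'=(\zeta'^2+\Delta)^{-1}$, so that $\|R'\|\to0$. Theorem~\ref{thm:Lap}\,iv) and the splitting of $W$ give $\|WR'W\|\to0$. Moreover,
\[
R_0(\zeta)-R'=R_0(\zeta)(\zeta'^2-\zeta^2-B_0)(I+R'B_0)R_0(\zeta'),
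\]
and $\zeta'^2-\zeta^2=\BigO(|\zeta|)$. By \eqref{WR}, it follows that $\|WR_0(\zeta)W\|\to0$. Finally, $2NR_0(\zeta)=(\zeta-N)^{-1}-(\zeta+N)^{-1}$. Altogether,
\[
I-UK(\zeta)=\diag\big(I-\tfrac12Y_0(\zeta-N)^{-1},\,I\big)+o(1).
\]

\emph{Step 2: the drift.} Let $T_1=N+\frac12Y_0$. The inverse of the first diagonal entry is $I+\frac12Y_0(\zeta-T_1)^{-1}$, so it remains to bound $(\zeta-T_1)^{-1}$. For $|\Im\zeta|\geq h$ this follows from the Neumann series.

Suppose that the bound fails. As $T_1$ has compact resolvent, there are unit vectors $f_n$ and points $\zeta_n\to\infty$ in $\cR$ with $|\Im\zeta_n|<h$ and $(T_1-\zeta_n)f_n\to0$. Then $f_n\to0$ weakly, and Duhamel's formula gives
\begin{equation}\label{mono}
\langle e^{2\pi\ii(T_1-\zeta_n)}f_n,f_n\rangle\to1.
\end{equation}
By the Dyson series and Theorem~\ref{thm:Lap}\,i), the operator $e^{2\pi\ii T_1}e^{-2\pi\ii N}$ equals, modulo a compact operator, the quantization of the positive function
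\[
\exp\Big(-\frac12\int_0^{2\pi}(X\cdot\xi)\circ\phi_s\,\dd s\Big).
\]
Hence $e^{2\pi\ii(T_1-\alpha)}=E+C$ with $E\geq0$ and $C$ compact. For large $n$ we have $\dist(\Re\zeta_n,\Z+\alpha)\geq\frac14$, so $\Re e^{-2\pi\ii(\zeta_n-\alpha)}\leq0$. The real part of the left-hand side of \eqref{mono} thus has a non-positive upper limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
By \eqref{res} and Lemma~\ref{lem:inv}, there is $k_0$ such that all but finitely many eigenvalues of $L+q$ lie inside the contours $\Gamma_k=\{(\kappa_k+s)^2:s\in\partial\Pi\}$, $k\geq k_0$. For large $k_0$, vertical lines separate these contours from each other and from the remaining eigenvalues. Let $P_k$ be the Riesz projection for $\Gamma_k$. The root vectors are complete by Theorem~\ref{thm:known}\,i). By Theorem~\ref{thm:known}\,ii), it suffices to prove that
\begin{equation}\label{sum}
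\sum_{k\geq k_0}|\langle(P_k-P_k^0)f,f\rangle|\leq C\|f\|^2.
\end{equation}

By \eqref{res}, Lemma~\ref{lem:inv} and the symmetry of $\partial\Pi$ under conjugation, the left-hand side of \eqref{sum} is at most
\[
C\sup_{s\in\partial\Pi}\sum_{k\geq k_0}\kappa_k\|\cG R_0(\kappa_k+s)f\|^2.
\]
The vectors $x_j=\kappa_j^{-1/2}\cG P_j^0f$ satisfy $\sum_j\|x_j\|^2\leq C\|f\|^2$ by \eqref{om}. We have $\kappa_k^{1/2}\cG R_0(\kappa_k+s)f=\sum_ja_{kj}x_j$, where
\[
a_{kj}=\frac{(\kappa_k\kappa_j)^{1/2}}{(\kappa_k+\kappa_j+s)(k-j+s)}
=\frac1{2(k-j+s)}+\BigO\Big(\frac1{k+j}\Big).
\]
The first term is half of the discrete Hilbert transform, up to entries of size $\BigO((1+|k-j|)^{-2})$. The second is dominated by a multiple of Hilbert's matrix. So $(a_{kj})$ is bounded in $\ell^2$, uniformly in $s\in\partial\Pi$. As in \cite{AM}, the same bound holds for sequences with values in a Hilbert space, and \eqref{sum} follows.
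\end{proof}

\begin{remark}
If $X=0$, then $Y_0$ is compact, and Step~1 gives $\|UK(\zeta)\|\to0$. The homotopy $tU$, $0\leq t\leq1$, then shows that $P_k$ and $P_k^0$ have equal ranks, as do the projections for the remaining eigenvalues. One similarity therefore carries each $P_k$ to $P_k^0$. On the sphere, this is the Riesz property of \cite{MS26} for every $q\in L^{d/2}$, $d\geq3$, with no restriction on its norm.
\end{remark}

\section{Examples and remaining questions}
\label{sec:ex}

\begin{example}
Consider $-\Delta+\eps x_2\partial_{x_1}$ in the unit square with Dirichlet boundary conditions. For every real $\eps\neq0$, its root vectors are complete, but they do not form a basis with parentheses. More generally, in the setting (a), the real drifts for which such a basis can exist lie in a closed nowhere dense subspace of $L^\infty$.
\end{example}

\begin{example}
Let $X\neq0$ be a smooth, real, divergence-free field with mean zero on a flat two-dimensional torus. Then $X$ is not a gradient. So \eqref{div} holds for the advection-diffusion operator $-\Delta+X\cdot\nabla$. It also holds for the linearized Navier--Stokes operator in vorticity form,
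\[
\omega\mapsto-\Delta\omega+X\cdot\nabla\omega+(\nabla^\perp\Delta^{-1}\omega)\cdot\nabla\operatorname{curl}X,
\]
where $\Delta^{-1}$ is set to zero on constants, since the last term is bounded in $L^2$. Scaling $X$ shows that this happens at every positive Reynolds number.
\end{example}

\begin{example}
Let $X$ be dual to a non-zero real harmonic one-form on a closed hyperbolic surface, as for the twisted Laplacians in \cite{An}. Locally $X$ is a gradient, and $-\Delta+X\cdot\nabla$ is locally conjugate to a symmetric operator. Nevertheless \eqref{div} holds. The obstruction is thus global.
\end{example}

\begin{remark}
Two restrictions should be kept in mind. First, the divergence results concern the classical summation, in which the eigenvalues are ordered by real part or, with the same proof, by modulus. We make no claim about groupings that disregard this order. Second, we do not know whether \eqref{main} remains true without \eqref{beta}, with $\beta$ replaced by the average along the trajectory of $z$. In particular, the criterion on a flat torus remains open for drifts with non-zero mean.
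\end{remark}

\end{document}
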